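\documentclass{amsart}
\usepackage{amssymb}
\title[HKT structures on solvable groups and aspherical spaces]{Hyperk\"ahler torsion structures on solvable Lie groups and on aspherical homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cg}{\mathfrak g}
\newcommand{\cn}{\mathfrak n}
\newcommand{\cq}{\mathfrak q}
\newcommand{\cl}{\mathfrak l}
\newcommand{\cs}{\mathfrak s}
\newcommand{\ck}{\mathfrak k}
\newcommand{\cm}{\mathfrak m}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\begin{abstract}
We classify the invariant HKT structures on unimodular solvable Lie groups. They are all balanced, and they arise from abelian hypercomplex structures on nilpotent Lie groups by twisting the bracket with a torus of automorphisms. More generally, every contractible homogeneous HKT manifold with co-closed Lee form is isomorphic to such a nilpotent group. As a consequence, a compact locally homogeneous HKT manifold is aspherical if and only if it is balanced, and if and only if it is finitely covered by a nilmanifold with an abelian hypercomplex structure.
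\end{abstract}

\maketitle

\section{Introduction}

Hyperk\"ahler torsion (HKT) geometry was introduced by Howe and Papadopoulos \cite{HP} to describe target spaces of supersymmetric sigma models. It plays for hypercomplex manifolds the role that K\"ahler geometry plays for complex manifolds, and many of its examples come from Lie groups.

Let $(M,\{J_l\}_{l=1,2,3},g)$ be a connected hyperhermitian manifold of dimension $4n$, with K\"ahler forms $F_l=g(J_l\cdot,\cdot)$. It is HKT if its three Bismut connections agree. By \cite{GP} this is equivalent to $\partial_{J_1}(F_2+iF_3)=0$. The Lee form $\theta$, defined by $dF_1^{2n-1}=\theta\wedge F_1^{2n-1}$, is the same for all the complex structures $\sum a_lJ_l$, $|a|=1$ (see \cite{FuG}). The structure is \emph{balanced} if $\theta=0$. An automorphism is an isometry preserving each $J_l$. We call $M$ \emph{homogeneous} if its automorphisms act transitively, and \emph{locally homogeneous} if its universal cover is homogeneous.

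A hypercomplex structure on a Lie algebra is \emph{abelian} if $[J_lX,J_lY]=[X,Y]$ for all $l$. Every compatible inner product is then HKT. Dotti and Fino \cite[Theorem 3.1]{DF} proved that there are no other invariant HKT structures on 2-step nilpotent groups. Barberis, Dotti and Verbitsky \cite{BDV} extended this to nilmanifolds of any step. The statement fails for solvmanifolds, by an example of Barberis and Fino \cite{BF}, and the results we know of for solvable groups need additional hypotheses. Andrada and Barberis \cite{AB} treated almost abelian groups. Gentili and Tardini \cite{GT} showed that an invariant HKT structure on a solvmanifold is balanced if the canonical bundle has a non-zero invariant holomorphic section. Brienza, Fino, Grantcharov and Verbitsky \cite{BFGV} showed that it is hyperk\"ahler if its torsion is closed.

We settle the unimodular solvable case with no further hypothesis. Every HKT structure on such a Lie algebra is balanced, and is a \emph{modification}, in the sense of Section 2, of an abelian structure on a nilpotent Lie algebra (Theorem \ref{main}). If the Lie algebra is completely solvable, it is itself nilpotent and the structure is abelian. These are the HKT counterparts of the theorems of Hano \cite{Han} and Hasegawa \cite{Has} on K\"ahler groups and solvmanifolds. The results of \cite{DF,BDV} just quoted are special cases and are not used in the proof.

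Solvability can in fact be replaced by a topological assumption. In Section 3 we prove that on a contractible Lie group every invariant HKT structure satisfies
$$|\tr\ad|^2+2|\theta|^2\le -3\,d^*\theta .$$
Section 4 describes the balanced structures on unimodular groups. In the last section we deduce that a contractible homogeneous HKT manifold with $d^*\theta=0$ is a nilpotent group with an abelian hypercomplex structure (Theorem \ref{homog}). For a compact locally homogeneous HKT manifold we obtain that being aspherical, being balanced, and being finitely covered by a nilmanifold with an abelian hypercomplex structure are equivalent (Theorem \ref{compact}).

\section{HKT Lie algebras and their modifications}

Let $\cg$ be a real Lie algebra of dimension $4n$ with an HKT structure. All tensors are extended complex linearly to $\cg_\C$. Let $E\subset\cg_\C$ be the $i$-eigenspace of $J_1$. We identify $\cg_\C$ with $E\otimes\C^2$ by
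$$u\otimes h=h_1u+h_2J_2u,\qquad u\in E,\quad h=(h_1,h_2)\in\C^2.$$
The standard basis of $\C^2$ is $\ep_1,\ep_2$, and an index $1$ or $2$ in place of $h$ stands for $\ep_1$ or $\ep_2$. The $J_l$ act on the factor $\C^2$. The spaces $\cq_h=E\otimes h$, $h\ne0$, are the $i$-eigenspaces of the complex structures $\sum a_lJ_l$. Put
$$ju=J_2\bar u,\qquad \hat h=(\bar h_2,-\bar h_1),\qquad \omega(u,w)=g(J_2u,w).$$
Then $j$ is antilinear, $j^2=-1$, and $\omega$ is a symplectic form on $E$ with $\omega(ju,jw)=\overline{\omega(u,w)}$. The form $\langle u,w\rangle=\omega(u,jw)=g(u,\bar w)$ is a hermitian inner product, and
\begin{equation}\label{metric}
\overline{u\otimes h}=ju\otimes\hat h,\qquad g(u\otimes h,w\otimes k)=(h_2k_1-h_1k_2)\,\omega(u,w).
\end{equation}

Let $D$ be the Obata connection, that is, the torsion-free connection with $DJ_l=0$. For $u,w\in E$ write $u*_hw=L^h_uw=D_{u\otimes h}w\in E$. Then
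\begin{equation}\label{bracket}
[u\otimes h,w\otimes k]=(u*_hw)\otimes k-(w*_ku)\otimes h.
\end{equation}
Thus $\cq_h$ is a subalgebra, isomorphic to $E$ with the bracket $[u,w]_h=\ad^h_uw=u*_hw-w*_hu$. It acts on $\cg_\C/\cq_h\cong E$ by the operators $L^h_u$. The brackets $[\,,]_h$ depend linearly on $h$ and satisfy
\begin{equation}\label{pencil}
\begin{gathered}
j[u,w]_h=[ju,jw]_{\hat h},\\
\omega([u,w]_h,y)+\omega([w,y]_h,u)+\omega([y,u]_h,w)=0.
\end{gathered}
\end{equation}
The first identity follows by conjugation. The second, the cocycle identity, is the HKT condition when $h=\ep_1$. Applying $j$ gives it for $\ep_2$, and linearity gives it for all $h$. The hypercomplex structure is abelian exactly when all the brackets $[\,,]_h$ vanish.

Define real 1-forms $\chi,\tau$ on $\cg$ and endomorphisms $P^h_w$ of $E$ by
$$\chi(X)=\tr\ad_X,\qquad \tau(u\otimes h)=\tr\ad^h_u,\qquad \omega(P^h_wu,y)=\omega(w,[u,y]_h).$$
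Each $P^h_w$ is self-adjoint for $\omega$. Hence, by \eqref{pencil}, its hermitian adjoint is
\begin{equation}\label{adjoint}
(P^h_w)^*=jP^h_wj^{-1}=P^{\hat h}_{jw}.
\end{equation}

A product on a complex vector space $V$, with left and right multiplications $L_u$ and $R_u$, is \emph{left-symmetric} if $[L_u,L_w]=L_{uw-wu}$. Its commutator is then a Lie bracket. The products $*_h$ are left-symmetric. The following facts are classical \cite{Au2,Chu,He}, and we include their short proof.

\begin{lemm}\label{lsa}
For a left-symmetric product the following hold.

i) $\tr(R_w^mR_u)=\tr R_{R_w^mu}$ for all $m\ge0$.

ii) If $\tr R_u=0$ for all $u$, then the Lie algebra $V$ is solvable, and $L_u$ and $\ad_u$ have the same characteristic polynomial.
\end{lemm}

\noindent{\bf Proof.} Left-symmetry reads $R_wR_u=R_{uw}-[L_u,R_w]$. Multiplying by $R_w^{m-1}$ and taking traces gives $\tr(R_w^mR_u)=\tr(R_w^{m-1}R_{R_wu})$, and i) follows by induction.

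Under the hypothesis of ii), part i) shows that every $R_y$ is nilpotent. Let $V$ act on $V\oplus\C$ by $\tilde u(y,t)=(uy+tu,0)$. This is a Lie algebra representation, and for every $y$ the map
$$e_y:V\to V,\qquad w\mapsto\tilde w(y,1)=(1+R_y)w$$
is bijective. By complete reducibility a semisimple subalgebra of $V$ annihilates some $(y,1)$, so it is zero. Likewise the semisimple part $S$ of $\tilde u$ annihilates some $(y,1)$. Then $[S,\tilde w](y,1)=S\tilde w(y,1)$, so $e_y$ intertwines the semisimple parts of $\ad_u$ and $L_u$. \qed

\begin{lemm}\label{traces}
For all $m\ge0$,
\begin{equation}\label{trace}
\tr\big((P^h_w)^mP^h_u\big)=2\,\tau\big((P^h_w)^mu\otimes h\big).
\end{equation}
Moreover $\theta=\tau-\chi$, $\ \tr L^h_u=-\theta(u\otimes h)$ and $d^*\theta=g(\chi,\theta)$.
\end{lemm}

\noindent{\bf Proof.} By the cocycle identity, $P^h_u$ is the sum of $\ad^h_u$ and its $\omega$-adjoint. This gives \eqref{trace} for $m=0$. The product $u\cdot_hw=-P^h_wu$ has commutator $[\,,]_h$, and its left multiplications form the coadjoint representation, transported by $\omega$. So it is left-symmetric, and Lemma \ref{lsa} i) gives \eqref{trace} for all $m$.

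Let $\{u_a\}$ be a unitary basis of $E$ and let $w\in E$. Then
$$\theta(w)=-i\sum dF_1(u_a,\bar u_a,w)=\sum g([u_a,\bar u_a],w)-\chi(w).$$
Since $\bar u_a=-ju_a\otimes\ep_2$, formulas \eqref{metric} and \eqref{bracket} give $g([u_a,\bar u_a],w)=\omega(w,u_a*_1ju_a)$. The tensor $\sum u_a\otimes ju_a$ is skew, as one sees by replacing $\{u_a\}$ with $\{ju_a\}$. Hence the sum equals
$$\tfrac12\sum\omega(w,[u_a,ju_a]_1)=\tfrac12\tr P^1_w=\tau(w).$$
As the forms are real, $\theta=\tau-\chi$. The second assertion follows from $\chi(u\otimes h)=\tr\ad^h_u+\tr L^h_u$. The third holds because a left invariant field $X$ has divergence $-\chi(X)$. \qed

\medskip

We now adapt the notion of modification from \cite{DN,GW}. Let $(\cn,[\,,]_0)$ be a nilpotent Lie algebra with an abelian hypercomplex structure and a compatible inner product. Let $\phi:\cn\to\operatorname{Der}(\cn)$ be a linear map whose values are skew and commute with each other and with the $J_l$. Assume that
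\begin{equation}\label{modif}
\phi([X,Y]_0)=0,\qquad \phi(\phi(X)Y)=0,\qquad X,Y\in\cn.
\end{equation}
The \emph{modification} $\cn_\phi$ is the same hyperhermitian vector space with the bracket
$$[X,Y]=[X,Y]_0+\phi(X)Y-\phi(Y)X.$$

\begin{prop}\label{construction}
The modification $\cn_\phi$ is a unimodular solvable Lie algebra with a balanced HKT structure. The simply connected groups of $\cn_\phi$ and $\cn$ are isomorphic as HKT manifolds.
\end{prop}

\noindent{\bf Proof.} Let $N$ be the simply connected group of $\cn$, and let $T$ be the torus obtained as the closure of $\exp\phi(\cn)$. By \eqref{modif}, $\phi$ integrates to a homomorphism $\Phi:N\to T$ with $\Phi\circ t=\Phi$ for all $t\in T$. So the graph of $\Phi$ is a subgroup of the solvable group $N\rtimes T$, and its Lie algebra is $\cn_\phi$. It acts simply transitively on $N$ by automorphisms of the HKT structure. That structure is balanced because $\tau=\chi=0$ on $\cn$. Finally, $\phi(X)$ is skew and $Y\mapsto\phi(Y)X$ has square zero, so $\cn_\phi$ is unimodular. \qed

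\subsection{Examples}

\begin{enumerate}
\item Take the algebra $\cn_1$ of \cite{DF}, with basis $e_1,\dots,e_8$, brackets $[e_1,e_2]_0=-[e_3,e_4]_0=e_5$, and $J_le_1=e_{1+l}$, $J_le_5=e_{5+l}$. Define $\delta$ by
$$\delta e_1=e_2,\quad \delta e_2=-e_1,\quad \delta e_3=-e_4,\quad \delta e_4=e_3,\quad \delta e_5=\dots=\delta e_8=0,$$
and let $\phi=e^6\otimes\delta$. The modified structure is not abelian, since $[e_6,e_1]=e_2$ while $[J_1e_6,J_1e_1]=0$. The rotation $e^{\pi\delta/2}$ preserves the lattice $\Lambda=\exp(\Z e_1+\dots+\Z e_4+\frac12\Z e_5)$ of the Heisenberg group. We obtain an HKT solvmanifold whose fundamental group $(\Lambda\rtimes\Z)\times\Z^2$ is not nilpotent.

\item The algebra $\mathbb H=\R\oplus\mathfrak{su}(2)$ of the Hopf surface is unimodular and HKT, with $d^*\theta=0$ and $\theta\neq0$.

\item The algebra with brackets $[e_0,e_l]=e_l$, $l=1,2,3$, orthonormal basis $e_0,\dots,e_3$ and $J_le_0=e_l$ gives a homogeneous HKT structure on real hyperbolic 4-space. Here $\chi=3e^0$, $\theta=-2e^0$ and $d^*\theta=-6$.
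\end{enumerate}

\section{The Lee form on contractible Lie groups}

In this section $\cg$ need not be unimodular. We decompose the vector $\tau^\sharp$ dual to $\tau$ into solutions of an algebraic form of Nahm's equations, and then estimate $\tau$ on each of them. These solutions play the role of the idempotents in Vinberg's theory of homogeneous cones \cite{Vi}.

\begin{lemm}\label{nahm}
The vector $\tau^\sharp$ is a linear combination, with positive coefficients, of vectors $X_0\in\cg$ for which $X_l=J_lX_0$ satisfy
\begin{equation}\label{eqnahm}
[X_0,X_a]+[X_b,X_c]=2X_a
\end{equation}
for all cyclic permutations $(a,b,c)$ of $(1,2,3)$.
\end{lemm}

\noindent{\bf Proof.} Define $\xi_h\in E$ by $\omega(\xi_h,u)=\tau(u\otimes h)$. It is linear in $h$, and $j\xi_h=\xi_{\hat h}$. In particular $\xi_1=j\xi_2$. By \eqref{metric},
$$\tau^\sharp=\xi_1\otimes\ep_2-\xi_2\otimes\ep_1.$$
The form $\tr\ad^h$ vanishes on $[E,E]_h$, so $P^h_{\xi_h}=0$ for all $h$. Hence there is an endomorphism $P=P^2_{\xi_1}=-P^1_{\xi_2}$ such that
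\begin{equation}\label{ricci}
\omega(\xi_k,[u,y]_h)=(k_1h_2-k_2h_1)\,\omega(Pu,y).
\end{equation}
By \eqref{adjoint}, $P$ is hermitian and commutes with $j$. Its eigenspaces $E^p$ are therefore $j$-invariant and mutually $\omega$-orthogonal. Let $\xi_h^p$ be the component of $\xi_h$ in $E^p$. Formula \eqref{trace}, with $h=\ep_2$ and $u=w=\xi_1$, gives
$$\tr P^{m+1}=2\,\omega(\xi_2,P^m\xi_1)=2\langle\xi_2,P^m\xi_2\rangle,\qquad m\ge0.$$
Since this holds for all $m$, we get $p\dim E^p=2|\xi_2^p|^2$ for each eigenvalue $p$. So $P\ge0$, and $\xi_h$ has no component in $\ker P$.

Fix an eigenvalue $p>0$ and put $x_h=\xi^p_h/p$. By \eqref{ricci}, the form $\omega((P-p)\cdot,\cdot)$ is a 2-cocycle for every bracket $[\,,]_h$. Its kernel $E^p$ is thus a subalgebra for every $h$. For $y\in E^p$, the cocycle identity and \eqref{ricci} give
\begin{align*}
\omega([x_1,x_2]_h,y)&=\omega(x_1,[x_2,y]_h)+\omega(x_2,[y,x_1]_h)\\
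&=h_2\,\omega(x_2,y)+h_1\,\omega(x_1,y).
\end{align*}
Therefore $[x_1,x_2]_h=x_h$, that is,
\begin{equation}\label{idem}
[x_1\otimes h,x_2\otimes h]=x_h\otimes h\qquad\text{for all }h.
\end{equation}
The vector $X_0=x_1\otimes\ep_2-x_2\otimes\ep_1$ is real, and
\begin{align*}
2x_1\otimes\ep_1&=-(X_2-iX_3),& 2x_1\otimes\ep_2&=X_0+iX_1,\\
2x_2\otimes\ep_1&=-(X_0-iX_1),& 2x_2\otimes\ep_2&=-(X_2+iX_3).
\end{align*}
In \eqref{idem}, the coefficient of $h_1^2$ gives \eqref{eqnahm} for $a=2,3$, and the coefficient of $h_1h_2$ gives it for $a=1$. Finally, $\tau^\sharp$ is the sum of the vectors $pX_0$ over the positive eigenvalues. \qed

\begin{lemm}\label{estimate}
Suppose that $\cg$ has no subalgebra isomorphic to $\mathfrak{su}(2)$. If $X_0$ and $X_l=J_lX_0$ satisfy \eqref{eqnahm}, then $2\tau(X_0)\le\chi(X_0)$.
\end{lemm}

\noindent{\bf Proof.} We first show that the subalgebra $\cm$ generated by $X_0,\dots,X_3$ is solvable. Otherwise it has a simple quotient. By Levi's theorem this quotient embeds in $\cg$, so it contains no $\mathfrak{su}(2)$ and must be $\mathfrak{sl}(2,\R)$. Work in this quotient, with Killing form $\kappa$. By \eqref{eqnahm},
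$$[X_0-iX_a,X_b-iX_c]=2(X_b-iX_c),$$
so $X_b-iX_c$ is $\kappa$-null. Hence the Gram matrix of $X_1,X_2,X_3$ is a multiple of the identity. As $\kappa$ has signature $(2,1)$, the multiple is zero and the three vectors lie on one null line. By \eqref{eqnahm}, $X_0$ normalizes their span. So the four vectors do not generate $\mathfrak{sl}(2,\R)$, a contradiction.

Let $W^t\subset\cg_\C$ be the sum of the generalized eigenspaces of $\ad_{X_0}$ whose eigenvalues have real part at least $t$. Then $[W^s,W^t]\subset W^{s+t}$. We claim that $X_1,X_2,X_3\in W^2$.

Let $\mathfrak c^1\supset\mathfrak c^2\supset\cdots$ be the lower central series of the nilpotent algebra $\mathfrak c^1=[\cm_\C,\cm_\C]$. Put $\cm^+=\cm_\C\cap W^2$, a subalgebra of $\mathfrak c^1$. By \eqref{eqnahm}, the three vectors lie in $\mathfrak c^1$. If they lie in $\cm^++\mathfrak c^r$, then
$$(\ad_{X_0}-2)X_a=-[X_b,X_c]\in\cm^++\mathfrak c^{r+1}.$$
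Since $\ad_{X_0}-2$ is invertible on $\cm_\C/(\cm^++\mathfrak c^{r+1})$, they lie in $\cm^++\mathfrak c^{r+1}$. The claim follows by induction.

Let $t_0<\dots<t_s$ be the real parts of the eigenvalues of $\ad_{X_0}$. The vector $Z=X_0-iX_1$ belongs to $E$. By the claim, $\ad_Z$ preserves the filtration $W^{t_r}$ and acts on its successive quotients as $\ad_{X_0}$ does. It also preserves $E$. Computing the real part of its trace on $E$ with the induced filtration, we get
$$\tau(X_0)=t_0\dim E+\sum_{r\ge1}(t_r-t_{r-1})\dim(E\cap W^{t_r}).$$
In the same way,
$$\chi(X_0)=2t_0\dim E+\sum_{r\ge1}(t_r-t_{r-1})\dim W^{t_r}.$$
Each $W^t$ is stable under conjugation and $E\cap\bar E=0$. So $2\dim(E\cap W^t)\le\dim W^t$, which proves the lemma. \qed

\begin{teo}\label{lee}
Let $\cg$ be an HKT Lie algebra with no subalgebra isomorphic to $\mathfrak{su}(2)$. Then
$$|\chi|^2+2|\theta|^2\le-3\,d^*\theta.$$
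In particular, the conditions $d^*\theta=0$, $\theta=0$ and $\chi=0$ are equivalent.
\end{teo}

\noindent{\bf Proof.} The two lemmas give $2|\tau|^2=2\tau(\tau^\sharp)\le\chi(\tau^\sharp)=g(\chi,\tau)$. Substituting $\tau=\chi+\theta$ and $g(\chi,\theta)=d^*\theta$ yields the inequality. Each of the three conditions implies $d^*\theta=0$, and then the inequality gives $\chi=\theta=0$. \qed

\medskip

\noindent{\bf Remark 1.} The hypothesis holds for the Lie algebra of any contractible Lie group, because such a group has no non-trivial compact subgroup. It cannot be dropped, by Example 2. Together with the Cauchy--Schwarz inequality, the theorem also gives $|\theta|^2\le-d^*\theta\le2|\theta|^2$.

\section{Balanced HKT structures on unimodular groups}

We need three lemmas. The first is stated for homogeneous spaces, in view of Section 5. We use the standard fact that, for an effective transitive isometric action, the Killing form of the Lie algebra is negative definite on the isotropy algebra.

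\begin{lemm}\label{radical}
Let $G$ be a connected unimodular Lie group acting effectively and transitively by automorphisms on a balanced HKT manifold. Then the radical of $G$ acts transitively.
\end{lemm}

\noindent{\bf Proof.} Let $\cl$ be the isotropy algebra at a point and let $r=\dim\cl$. It suffices to show that $\cl_\C$ contains a Levi subalgebra of $\cg_\C$. Write $(\cg/\cl)_\C=E\otimes\C^2$ as before, and let $\cq_h\subset\cg_\C$ now be the preimage of $E\otimes h$. It is a subalgebra by integrability. For independent $h,k$ we have $\cq_h+\cq_k=\cg_\C$ and $\cq_h\cap\cq_k=\cl_\C$. Let $G_\C$ be the simply connected group of $\cg_\C$, and let $Q_h$ be the connected subgroup with Lie algebra $\cq_h$.

On a balanced HKT manifold the form $(F_2+iF_3)^n$ is closed \cite{Ve}. Apply this to all rotations of the triple $\{J_l\}$ and pull back to $G$. For each $h\ne0$ we obtain a closed decomposable form $\alpha_h\in\Lambda^{2n}\cg_\C^*$ with kernel $\cq_h$. By Cartan's formula, $\alpha_h$ is $Q_h$-invariant. Fix independent $h,k$ and put
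$$\beta(x)=(x\cdot\alpha_h)\wedge\alpha_k\in\Lambda^{4n}\cg^*_\C\cong\Lambda^r\cg_\C,\qquad x\in G_\C.$$
The isomorphism is equivariant because $G$ is unimodular. We have $\beta(q'xq)=q'\cdot\beta(x)$ for $q\in Q_h$ and $q'\in Q_k$.

Extend the Killing form $\kappa$ to $\Lambda^r\cg_\C$. The holomorphic function $\kappa(\beta,\beta)$ is constant on the open set $Q_kQ_h$, hence on $G_\C$. It is non-zero because $\beta(1)$ spans $\Lambda^r\cl_\C$. So $\beta$ never vanishes, which means that
\begin{equation}\label{transversal}
\Ad_x\cq_h+\cq_k=\cg_\C\qquad\text{for all }x\in G_\C.
\end{equation}
Consequently every double coset $Q_kxQ_h$ is open, and $G_\C=Q_kQ_h$.

Let $\cs$ be the quotient of $\cg_\C$ by its radical. It has finitely many conjugacy classes of maximal subalgebras: these are parabolic or semisimple \cite[VIII, \S10]{Bo}, and semisimple subalgebras form finitely many classes \cite{Ri}. By \eqref{transversal}, the images of $\cq_h$ and $\cq_k$ cannot lie in conjugate maximal subalgebras. Hence $\cq_h$ maps onto $\cs$ for all but finitely many lines $\C h$.

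Choose two lines $\C h$, $\C k$ with this property. Then $\cq_h$ and $\cq_k$ contain Levi subalgebras $\cs_h$ and $\cs_k$ of $\cg_\C$. By Malcev's theorem, $\Ad_x\cs_h=\cs_k$ for some $x$. Writing $x=q'q$ with $q'\in Q_k$ and $q\in Q_h$, we get
$$\Ad_q\cs_h=\Ad_{q'}^{-1}\cs_k\subset\cq_h\cap\cq_k=\cl_\C. \qed$$

We return to an HKT Lie algebra $\cg$ and the notation of Section 2.

\begin{lemm}\label{flat}
Suppose that $\tau=0$. Then there is an orthogonal decomposition $E=\bigoplus_{\lambda\in\Delta}E^\lambda$, indexed by a finite set $\Delta\ni0$ of linear forms $\lambda:\cg\to i\R$, with the following properties.

i) $jE^\lambda=E^{-\lambda}$, and every $\lambda\in\Delta$ vanishes on $E^\mu\otimes\C^2$ for $\mu\ne0$.

ii) $[u,w]_h=\mu(u\otimes h)\,w-\lambda(w\otimes h)\,u$ for $u\in E^\lambda$ and $w\in E^\mu$.
\end{lemm}

\noindent{\bf Proof.} By \eqref{trace}, $\tr(P^h_wP^h_u)=0$ for all $h$. Polarizing in $h$ gives
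$$\tr(P^h_wP^{\hat h}_u)+\tr(P^{\hat h}_wP^h_u)=0.$$
For $u=jw$ this becomes $\|P^h_w\|=\|P^{\hat h}_w\|$, by \eqref{adjoint}. If $h\ne0$, then $h,\hat h$ is a basis of $\C^2$. So the space $A=\{w:P^h_w=0\}$ is independent of $h\neq0$, and it is $j$-invariant. Its $\omega$-orthogonal is $B=[E,E]_h$. Thus $B$ is $j$-invariant, $E=A\oplus B$ is an orthogonal sum, and $\omega$ is non-degenerate on $B$. The cocycle identity gives $[A,A]_h=0$.

So far we have used only \eqref{pencil} and the unimodularity of the brackets $[\,,]_h$. The ideal $B$ inherits these properties, so $\omega$ is also non-degenerate on $[B,B]_h$. Lemma \ref{lsa} ii), applied to the product $\cdot_h$, shows that $(E,[\,,]_h)$ is solvable. Hence $B$ is nilpotent. We now use the argument of Benson and Gordon \cite{BG}, as is done in \cite{BDV}. If $[B,B]_h$ were non-zero, it would contain a non-zero central element of $B$. By the cocycle identity this element would be $\omega$-orthogonal to $[B,B]_h$, which is impossible. So $B$ is abelian.

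Define a linear map $\phi:\cg_\C\to\operatorname{End}E$ by $\phi(a\otimes h)=\ad^h_a$ for $a\in A$ and $\phi(B\otimes\C^2)=0$. Then
$$[u,w]_h=\phi(u\otimes h)w-\phi(w\otimes h)u.$$
Since $P^h_a=0$, each $\phi(Z)$ is skew for $\omega$. Also $j\phi(Z)j^{-1}=\phi(\bar Z)$, so $\phi(Z)^*=-\phi(\bar Z)$.

For $a,b\in A$ we have $[\phi(a\otimes h),\phi(b\otimes h)]=0$ for all $h$. Take $b=ja$ and put $S=\phi(a\otimes\ep_1)$, $U=\phi(ja\otimes\ep_1)$. Then $\phi(ja\otimes\ep_2)=S^*$ and $\phi(a\otimes\ep_2)=-U^*$. The coefficients of $h_1^2$ and $h_1h_2$ give
$$[S,U]=0,\qquad [S,S^*]+[U,U^*]=0.$$
By the Jacobi identity,
$$-\|[S,S^*]\|^2=\tr\big([S,S^*][U,U^*]\big)=\tr\big(S^*[U,[U^*,S]]\big)=\|[U^*,S]\|^2.$$
Hence $S$ is normal. So $\phi(A\otimes\ep_1)$ is a commuting family of normal operators, and $\phi(A\otimes\ep_2)$ consists of their adjoints. All the $\phi(Z)$ are therefore diagonal in one unitary basis. Let $E^\lambda$ be their common eigenspaces. Since $B$ is spanned by the images of the $\phi(Z)$, we have $E^0=A$. For real $X$, the operator $\phi(X)$ is skew-hermitian and commutes with $j$. The assertions follow. \qed

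\begin{lemm}\label{nilpotent}
A unimodular Lie algebra with an abelian hypercomplex structure is nilpotent.
\end{lemm}

\noindent{\bf Proof.} The products $*_h$ are commutative, and $\tr L^h_u=0$ because $\tau=\chi=0$. By \eqref{bracket},
$$[u\otimes h,[w\otimes h,y\otimes k]]=\big(u*_h(w*_hy)\big)\otimes k-\big(u*_k(w*_hy)\big)\otimes h.$$
The left side is symmetric in $u,w$, since $\cq_h$ is abelian. So $u*_k(w*_hy)$ is symmetric in $u,w,y$ for independent $h,k$, and by continuity for all $h,k$. Thus $L^k_uL^h_w=L^k_{u*_hw}$.

The span $\mathcal A$ of all the $L^h_u$ is therefore an associative algebra of traceless operators. Its elements are nilpotent, so $\mathcal A^mE=0$ for large $m$ by Engel's theorem. By \eqref{bracket} and commutativity, $[\cg_\C,V\otimes\C^2]\subset\mathcal AV\otimes\C^2$ for every subspace $V\subset E$. Hence $\cg$ is nilpotent. \qed

\begin{teo}\label{main}
For a unimodular Lie algebra $\cg$ with an HKT structure, the following are equivalent.

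i) $\cg$ has no subalgebra isomorphic to $\mathfrak{su}(2)$.

ii) $\cg$ is solvable.

iii) The structure is balanced.

iv) $\cg$ is a modification $\cn_\phi$ of a nilpotent Lie algebra with an abelian hypercomplex structure.

If $\cg$ is completely solvable, then it is nilpotent and its hypercomplex structure is abelian.
\end{teo}

\noindent{\bf Proof.} Proposition \ref{construction} shows that iv) implies ii). Clearly ii) implies i), and i) implies iii) by Theorem \ref{lee}.

Assume iii). Then $\cg$ is solvable by Lemma \ref{radical}, and $\tau=\chi+\theta=0$. Take the decomposition of Lemma \ref{flat} and put $A=E^0$. We show first that the spaces $E^\lambda\otimes\C^2$ grade $\cg_\C$.

The right multiplications of $*_h$ have trace $\tr L^h_u-\tr\ad^h_u=-(\theta+\tau)(u\otimes h)=0$. By Lemma \ref{lsa} ii), for $a\in A$ the operator $\ad_{a\otimes h}$ has the same eigenvalues on $\cg_\C/\cq_h$ as on $\cq_h$. These are the numbers $\lambda(a\otimes h)$, $\lambda\in\Delta$. So the weights of the abelian subalgebra $A\otimes h$ on $\cg_\C$ are the restrictions of the elements of $\Delta$.

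A linear form which is imaginary on $\cg$ and vanishes on $A\otimes h$, $h\ne0$, also vanishes on the conjugate space $A\otimes\hat h$. Hence restriction to $A\otimes h$ is injective on the group generated by $\Delta$. We thus have a decomposition into generalized weight spaces
$$\cg_\C=\bigoplus_{\lambda\in\Delta}\cg^\lambda(h),\qquad[\cg^\lambda(h),\cg^\mu(h)]\subset\cg^{\lambda+\mu}(h),$$
where $\cg^\nu(h)=0$ for $\nu\notin\Delta$. It depends only on the line $\C h$.

Given $h_0\neq0$, choose $a\in A$ such that the numbers $\lambda(a\otimes h_0)$ are distinct. For $h$ near $h_0$, the projections onto the $\cg^\lambda(h)$ are the spectral projections of $\ad_{a\otimes h}$. They are therefore holomorphic functions on $\C P^1$, and so they are constant. Write $\cg^\lambda$ for $\cg^\lambda(h)$. It contains $E^\lambda\otimes h$ for every $h$, so $\cg^\lambda=E^\lambda\otimes\C^2$.

For $X\in\cg$, let $\phi(X)$ act on $\cg^\lambda$ as the scalar $\lambda(X)$. These operators are commuting derivations. They are real and skew, and they commute with the $J_l$. By Lemma \ref{flat} i), $\phi(\phi(X)Y)=0$. Moreover,
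\begin{equation}\label{weight}
\tr(\ad_Z|_{\cg^\lambda})=\lambda(Z)\dim\cg^\lambda,\qquad Z\in\cg^0,
\end{equation}
because this holds on each $A\otimes h$ and both sides are linear in $Z$. The ideal $[\cg_\C,\cg_\C]$ is graded. It consists of $\ad$-nilpotent elements, since $\cg$ is solvable. So $\lambda$ vanishes on its component in $\cg^0$ by \eqref{weight}, and on its other components by Lemma \ref{flat} i). Hence $\phi([\cg,\cg])=0$.

It follows that the pairs $(X,-\phi(X))$ form a subalgebra of $\cg\rtimes\phi(\cg)$. Thus
$$[X,Y]_0=[X,Y]-\phi(X)Y+\phi(Y)X$$
is a Lie bracket on the vector space $\cg$. Call this algebra $\cn$. The $\phi(X)$ are derivations of $\cn$ and satisfy \eqref{modif}. By Lemma \ref{flat} ii), $[\cq_h,\cq_h]_0=0$, so the hypercomplex structure is abelian on $\cn$. As in Proposition \ref{construction}, the terms containing $\phi$ do not contribute to the trace of the adjoint operators. So $\cn$ is unimodular, and it is nilpotent by Lemma \ref{nilpotent}. This proves iv).

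If $\cg$ is completely solvable, then for real $Z\in\cg^0$ the left side of \eqref{weight} is real and the right side is imaginary. Hence $\phi=0$ and $\cg=\cn$. \qed

\section{Geometrical consequences}

To pass from Lie groups to homogeneous spaces we use the following lemma, which involves only the metric.

\begin{lemm}\label{simply}
A connected Lie group of isometries acting transitively on a contractible riemannian manifold $M$ has a Lie subgroup acting simply transitively.
\end{lemm}

\noindent{\bf Proof.} Let $G$ have minimal dimension among the connected transitive Lie subgroups, and let $L$ be an isotropy group, with Lie algebra $\cl$. An open orbit of a group of isometries is all of $M$. So no proper subalgebra $\mathfrak h$ of $\cg$ satisfies $\mathfrak h+\cl=\cg$. If $\cl=0$, then $G\to M$ is a covering and we are done. Suppose that $\cl\ne0$.

Every hyperplane containing $[\cg,\cg]$ is a subalgebra, so $\cl\subset[\cg,\cg]$. The radical is orthogonal to $[\cg,\cg]$ for the Killing form, which is definite on $\cl$. Hence there is a simple quotient $\pi:\cg\to\cs$ with $\pi(\cl)\ne0$. Since $\Ad L$ has compact closure, there is a Cartan decomposition $\cs=\ck\oplus\mathfrak p$, possibly with $\mathfrak p=0$, such that $\pi(\cl)\subset\ck$.

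As $M$ is contractible, the inclusion $L\subset G$ is a homotopy equivalence. So a maximal compact subgroup of $L$ is maximal compact in $G$. A lift of the compact semisimple algebra $[\ck,\ck]$ to $\cg$ is therefore conjugate into $\cl$, and it follows that $[\ck,\ck]\subset\pi(\cl)$. We will reach a contradiction by finding a proper subalgebra $\mathfrak h$ of $\cs$ with $\mathfrak h+\pi(\cl)=\cs$.

If $\pi(\cl)=\ck$, take the solvable part of an Iwasawa decomposition. Otherwise $\ck$ has a one-dimensional center and $\pi(\cl)=[\ck,\ck]\ne0$. A Cartan subalgebra $\mathfrak t$ of $\ck$ then has dimension at least $2$, and it acts faithfully on $\mathfrak p$ with no fixed vector. So some weight $\gamma$ of $\mathfrak t$ on $\mathfrak p_\C$ has a kernel different from the hyperplane $\mathfrak t\cap[\ck,\ck]$. Choose $0\neq Y\in\mathfrak p$ commuting with $\ker\gamma$, and let $\mathfrak h$ be the sum of the eigenspaces of $\ad_Y$ with non-negative eigenvalues. This is a proper subalgebra containing $\ker\gamma$, and $\mathfrak h+\ck=\cs$. Since $\ker\gamma+[\ck,\ck]=\ck$, we get $\mathfrak h+\pi(\cl)=\cs$. \qed

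\begin{teo}\label{homog}
For a simply connected homogeneous HKT manifold $M$, the following are equivalent.

i) $M$ is contractible and $d^*\theta=0$.

ii) $M$ is balanced, and a unimodular Lie subgroup of its automorphism group acts transitively.

iii) $M$ is isomorphic to a nilpotent Lie group with an invariant abelian hypercomplex structure and a compatible invariant metric.
\end{teo}

\noindent{\bf Proof.} Assume i). By Lemma \ref{simply}, $M$ is a contractible Lie group with an invariant HKT structure. By Theorem \ref{lee} and Remark 1, this group is unimodular and the structure is balanced. Theorem \ref{main} and Proposition \ref{construction} give iii).

Lemma \ref{traces} shows that iii) implies ii). If ii) holds, then a solvable group acts transitively, by Lemma \ref{radical}. A simply connected homogeneous space of a solvable Lie group is contractible, so i) follows. \qed

\medskip

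Examples 2 and 3 show that neither hypothesis in i) can be omitted. For compact quotients the second one is automatic.

\begin{teo}\label{compact}
For a compact locally homogeneous HKT manifold $M$, the following are equivalent.

i) $M$ is aspherical.

ii) $M$ is balanced.

iii) A finite cover of $M$ is a nilmanifold with an invariant abelian hypercomplex structure and an invariant metric.
\end{teo}

\noindent{\bf Proof.} The function $d^*\theta$ is constant and has integral zero, so it vanishes. The automorphism group of the universal cover contains $\Gamma=\pi_1(M)$ as a cocompact lattice, so it is unimodular. By Theorem \ref{homog}, each of i) and ii) is equivalent to the universal cover being a nilpotent group $N$ with an abelian structure. This clearly holds under iii).

Conversely, the isometry group of $N$ is $N\rtimes C$, where $C$ is a compact group of automorphisms \cite{W}. By Auslander's theorem \cite{Au1}, a discrete cocompact subgroup $\Gamma$ of $N\rtimes C$ meets $N$ in a lattice of $N$ which has finite index in $\Gamma$. So $(\Gamma\cap N)\backslash N$ is the required cover. \qed

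\medskip

On a solvmanifold the metric need not be assumed invariant.

\begin{teo}
Let $G$ be a simply connected solvable Lie group with a lattice $\Gamma$ and an invariant hypercomplex structure. Then $\Gamma\backslash G$ has a compatible HKT metric if and only if $\cg$, with its hypercomplex structure, is a modification $\cn_\phi$. In that case $\Gamma\backslash G$ is finitely covered by a nilmanifold with an abelian hypercomplex structure. If $G$ is completely solvable, such a metric exists if and only if $G$ is nilpotent and the hypercomplex structure is abelian.
\end{teo}

\noindent{\bf Proof.} The group $G$ is unimodular. Following Fino and Grantcharov \cite{FG}, integrate $g(X,Y)$ over $\Gamma\backslash G$ for left invariant fields $X,Y$. This turns a compatible HKT metric into an invariant one, because derivatives along left invariant fields have integral zero. Now apply Theorems \ref{main} and \ref{compact}. The converse statements follow from Proposition \ref{construction}. \qed

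\medskip

\noindent{\bf Remark 2.} Example 1 shows that the finite cover is needed. By \cite[Proposition 2.1]{DF}, an abelian hypercomplex structure on a non-abelian group never has closed torsion. So an aspherical compact locally homogeneous HKT manifold with closed torsion is flat. For solvmanifolds this is the result of \cite{BFGV}.

\bigskip

\noindent{\bf Concluding remarks}

\smallskip
\noindent
The results above are complete for unimodular groups which are contractible or carry a balanced structure. We have not classified the remaining unimodular HKT groups. By Theorem \ref{main}, their Lie algebras all contain $\mathfrak{su}(2)$ and their invariant HKT structures are never balanced. Lemma \ref{nahm} still applies to them, but we do not know whether their Levi factors must be compact. We also do not know whether unimodularity can be removed from Theorem \ref{homog} ii) when $M$ is not assumed contractible.

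\end{document}
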